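\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Nonlinear renormalization of intermittency in coupled maps and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlinear return map for intermittency in coupled one-dimensional (1D) maps. At a distance $\epsilon$ from the saddle-node bifurcation, a laminar phase and a burst together act on rescaled states as the 1D return map composed with a high power of the linear coupling. For a quadratic tangency and any translation-invariant averaging coupling, the error is $O(\epsilon^{1/2}|\ln\epsilon|)$, uniformly in the number of maps and in the strength and range of the coupling. The two critical behaviors known for globally-coupled maps are limiting cases, and the crossover between them is obtained in closed form. Locally-coupled maps belong to other universality classes, with a length that diverges as $\epsilon^{-1/4}$. In the windows of the quadratic map, smaller lattices synchronize, while the attracting set of a larger lattice has a dimension proportional to its volume in units of this length. Rings of this size have asynchronous attractors arbitrarily close to threshold, for any fixed nearest-neighbor coupling $0<c<1$.
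\end{abstract}
\pacs{05.45.Ra, 05.45.Xt, 05.10.Cc}
\maketitle

\section{Introduction}

A 1D map just short of a saddle-node bifurcation alternates between long laminar phases and short bursts \cite{PM}. For a tangency of order $z$ at a distance $\epsilon$ from threshold, the laminar time is of order $\epsilon^{-(1-1/z)}$. This exponent follows from an exactly solvable doubling transformation \cite{HH}. A whole cycle, burst included, is described by a return map. Its limit as $\epsilon\to0$ is known from the theory of parabolic implosion \cite{Lavaurs}, and such limits have been used to study real unimodal maps \cite{HY}. Implosion theorems have since been proved for several classes of maps of two variables \cite{BSU,Bianchi,ALR}.

Kim \cite{Kim1,Kim2} applied the doubling transformation to two coupled maps and to globally-coupled maps. He found two fixed maps. One has no relevant coupling eigenvalue (CE) and gives 1D-like behavior inside a critical line segment. The other has a relevant CE and governs the ends of the segment. That analysis keeps either the first derivative of the coupling on the synchronization line or a quadratic truncation of the map. It does not follow asynchronous states through a burst, and it does not treat local coupling. For lattices, weak coupling near a saddle-node has been treated by perturbation theory \cite{SSP}. Renormalization arguments for spatial scaling have been given for period doubling \cite{KP} and band splitting \cite{LC}. Linear stability theory relates a coherence length to the inverse square root of the Lyapunov exponent \cite{BC}, which suggests a length $\epsilon^{-1/4}$ for intermittency. Here we obtain the renormalized map itself, nonlinear terms and burst included, with an error bound that does not depend on the number of maps. To our knowledge no such result has been available.

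The plan is as follows. Section~\ref{sec:CM} introduces the couplings. In Sec.~\ref{sec:RA} we prove the main result, Theorem~\ref{th:main}: the coupled return map is the 1D return map composed with powers of a linear operator. In Sec.~\ref{sec:SB} we recover Kim's two critical behaviors and find the nonlinear crossover between them. Section~\ref{sec:LC} treats lattices. There we obtain new scaling limits, prove finite-size scaling with the length $\epsilon^{-1/4}$, and construct asynchronous attractors, which show that the 1D-like picture fails for local coupling. Section~\ref{sec:SUM} is a summary.

\section{Coupled 1D maps}
\label{sec:CM}

We first fix the notation for the 1D map. We then state three conditions on the coupling and verify them for four classes of systems.

Let $u(X)$ be a real map, entire in $X$ and analytic in a parameter $A$, with a saddle-node bifurcation of period $p$ at $A=A_c$. With the origin at a point $X^*$ of the bifurcating orbit, we assume that the $p$th iterate is
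\begin{equation}
f(x)=u^{(p)}(x+X^*)-X^*=x+\epsilon+ax^z+O(|x|^{z+1}+\epsilon|x|).
\label{eq:f}
\end{equation}
Here $z$ is even, $a>0$, and $\epsilon=f(0)>0$ serves as the control parameter. Put
\begin{equation}
n=\epsilon^{-(1-1/z)},\qquad \ell=\int_{-\infty}^{\infty}\frac{dx}{1+ax^z}.
\end{equation}

A state of the coupled system is a bounded field $x(i)$ on a finite or countable set $\Lambda$. We allow complex values, use the supremum norm $\|x\|$, and write $\osc x=\sup_{i,j}|x(i)-x(j)|$. Functions of one variable act site by site. Let $M$ be the coupled map, assumed analytic, and let $T$ be its $p$th iterate in the shifted coordinates. Powers of $f$ and $T$ denote iterates.

We call $T$ \emph{admissible} if there are a real linear operator $P$ that fixes constant fields, a seminorm $[\,\cdot\,]$, and constants $C_0\ge1$, $C_b$, and $0\le\kappa\le1$ with the following properties.

(C1) For $0\le t\le2\ell n$,
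\[
\|P^ts\|\le C_0\|s\|,\qquad [P^ts]\le C_0[s],\qquad [P^ts]\le C_0\|s\|/\sqrt{t+1}.
\]

(C2) If $\phi$ is Lipschitz on the range of $s$, then $[\phi(s)]\le\mathrm{Lip}(\phi)[s]$. If $\phi$ is analytic on the disk of radius $C_0\|s\|$ about $0$, then, with the supremum over that disk,
\[
\|P\phi(s)-\phi(Ps)\|\le C_0\sup|\phi''|\,[s]^2 .
\]

(C3) For each $b$ and all $\|x\|\le b$,
\[
\|T(x)-f(Px)\|\le C_b\{[x]^2+\kappa(\|x\|^{z-1}+\epsilon)[x]\}.
\]

The set $\Lambda$, the operator $P$, the seminorm, and $\kappa$ may all vary with $\epsilon$. Only $C_0$ and $C_b$ are held fixed. The seminorm measures how much a field varies over the range of the coupling.

On bounded sets these conditions give, for each fixed $j$,
\begin{equation}
[T^j(x)]\le C[x],\qquad \|T^j(x)-f^j(P^jx)\|\le C([x]^2+\kappa[x]).
\label{eq:iter}
\end{equation}
The first bound follows from $[T(x)]\le[f(Px)]+C_0\|T(x)-f(Px)\|$. The second follows by induction, since $Pf^j(P^jx)=f^j(P^{j+1}x)+O([x]^2)$.

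The main case is the \emph{dissipative coupling}
\begin{equation}
M(X)=Ku(X),
\label{eq:diss}
\end{equation}
where $K$ is linear and fixes constants. Suppose that $K$ obeys (C1) for $t\le2p\ell n$, and (C2). Then $M(X)=u(KX)+O([X]^2)$, and the same induction shows that $T$ is admissible with $P=K^p$ and $\kappa=0$. Classes (a)--(c) below are of this kind.

(a) \emph{Translation-invariant averaging.} Let $\Lambda$ be an abelian group and $(Ks)(i)=\sum_jk_js(i+j)$, with $k_j\ge0$ and $\sum_jk_j=1$. Define $V(s)=K|s|^2-|Ks|^2$ and $[s]=\|V(s)\|^{1/2}$. Since
\[
V(s)(i)=\tfrac12\sum_{j,l}k_jk_l|s(i+j)-s(i+l)|^2,
\]
this is a seminorm and obeys the first part of (C2). Taylor's formula at $(Ks)(i)$ gives the second part. As $K$ commutes with translations, Jensen's inequality gives $V(Ks)\le KV(s)$. Hence $[Ks]\le[s]$, and
\begin{equation}
\|s\|^2\ge K^{t+1}|s|^2-|K^{t+1}s|^2=\sum_{\tau=0}^{t}K^{t-\tau}V(K^\tau s)\ge(t+1)V(K^ts).
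\label{eq:rp}
\end{equation}
This is a discrete-time form of the standard reverse Poincar\'e argument \cite{BGL}. It shows that $K$ obeys (C1) and (C2) with $C_0=1$, \emph{whatever the group and the kernel}.

(b) \emph{Weak coupling on any network.} Let $K=S(I+cH)$, where $S$ permutes the sites, $H$ annihilates constants, $\|H\|\le2$, and $|c|\le\mathrm{const}/n$. Either sign of $c$ is allowed. Take $[s]=|c|^{1/2}\osc s$. The norms $\|K^t\|$ are bounded for $t=O(n)$, and $\osc(K^ts)\le2\|K^t\|\osc s$. This gives (C1). Taylor's formula at $s(i)$ gives (C2).

(c) \emph{Coupling with a gap.} Let $K$ be bounded, with $\osc(K^ts)\le C\lambda^t\osc s$ for some $\lambda<1$. Take $[s]=\osc s$. Then $\|K^{t+1}s-K^ts\|\le C\lambda^t\|s\|$ is summable, which gives (C1). Condition (C2) follows as in (b).

(d) \emph{General finite-range coupling, $z=2$.} Let $T$ be a translation-invariant rule of finite range on $\mathbb{Z}^d$, entire in $x$ and analytic in $\epsilon$, which reduces to $f$ on constant fields. Let $P=DT(0)$ at $\epsilon=0$. Assume linear stability in the form $|\hat P(q)|\le e^{-\gamma|q|^2}$ on $[-\pi,\pi]^d$, with $\gamma>0$. Take $[s]=\sup_{|i-j|=1}|s(i)-s(j)|$ and $\kappa=1$. Expansion about the constant field $x(i)$ gives (C2) and (C3).

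For (C1) we use a classical estimate \cite{Thomee}. Write $\nabla\hat P(0)=iv$. A derivative of order $k$ of $(e^{-iv\cdot q}\hat P)^t$ is $O(t^{k/2}e^{-\gamma t|q|^2/2})$. Integration by parts therefore bounds the kernel of $P^t$ by
\[
Ct^{-d/2}(1+|j-vt|/\sqrt t)^{-d-1},
\]
and its first differences by $t^{-1/2}$ times the same expression. Summing over $j$ gives (C1).

\section{Renormalization analysis of the return map}
\label{sec:RA}

Like the doubling transformation, our renormalization consists of an iteration and a linear rescaling. We iterate for one whole cycle, from the narrowest point of the channel through a burst and back. We first construct coordinates along the channel, and then compare the coupled and uncoupled cycles.

Let $x_t^*=f^t(0)$, using the local inverse of $f$ for $t<0$. Fix a small $r>0$, and let $-n_-\le t\le n_+$ be the times at which this orbit crosses $[-r,r]$. Define
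\begin{equation}
\psi_t(s)=f^t(\epsilon s),\quad \Delta_t=x^*_{t+1}-x^*_t,\quad \rho_t=\epsilon^{1/z}+|x_t^*|,\quad w_t=\rho_t^{z-1}.
\end{equation}
Also put $t_0=r^{1-z}$, and let $j_t=n_+-t$ for $t\ge0$ and $j_t=n_-+t$ for $t<0$.

\begin{lemma}\label{lem:chart}
Fix $R_*\ge1$. For small $r$ and then small $\epsilon$, the following bounds hold for $-n_-\le t\le n_+$ and complex $|s|\le R_*$, with $C$ independent of $r$ and $\epsilon$:
\begin{gather}
|\psi_t'/\Delta_t-1|\le\tfrac14,\qquad |\psi_t''|\le Cw_t\Delta_t,\qquad |\psi_t|^{z-1}+\epsilon+\Delta_t\le Cw_t,\label{eq:chart}\\
w_t\le C/(t_0+j_t).\label{eq:w}
\end{gather}
Moreover $n_\pm/n\to\ell/2$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:f}), $\Delta_t\asymp\rho_t^z$. Assume the first bound for $0\le\tau<t$. Then $|\psi_\tau-x^*_\tau|\le\frac54R_*\Delta_\tau\le\rho_\tau$, and so
\[
\left|\frac{\psi_t''}{\psi_t'}\right|=\left|\sum_{\tau<t}\frac{f''}{f'}(\psi_\tau)\,\psi_\tau'\right|\le C\rho_t^{z-2}\sum_{\tau<t}\Delta_\tau\le Cw_t .
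\]
Thus $\ln\psi_t'$ varies by $O(r^{z-1})$ on the disk. Since $\psi_t(1)-\psi_t(0)=\Delta_t$, the first bound holds at time $t$. The other bounds in (\ref{eq:chart}) follow. For $t<0$ the same induction applies to $f^{-1}$.

Next, the integral of $1/[f(x)-x]$ from $x_t^*$ to $x^*_{t+1}$ is $1+O(w_t)$. Hence
\[
j_t\le C\int_{|x_t^*|}^\infty\frac{dx}{\epsilon+x^z}\le\frac{C}{w_t}.
\]
Together with $\rho_t\le2r$, this gives (\ref{eq:w}). It follows that $\sum_tw_t=O(\ln n)$. Therefore $n_\pm$ equals the integral of $1/[f(x)-x]$ over half of $[-r,r]$, up to $O(\ln n)$. The substitution $x=\epsilon^{1/z}y$ gives the limit.
\end{proof}

The first bound shows that $\psi_t$ is injective on the disk, with an inverse of Lipschitz constant at most $4/(3\Delta_t)$. It also shows that the image of any subdisk of radius $1$ contains a disk of radius $\frac34\Delta_t$ about the image of its center.

Consider a burst of $m$ steps, and set
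\begin{equation}
n_1=n_++m,\qquad n_2=n_-,\qquad L=n_1+n_2 .
\end{equation}
For bounded $m$ we have $L\sim\ell n$. The renormalized 1D and coupled maps are
\begin{equation}
h(\sigma)=\epsilon^{-1}f^L(\epsilon\sigma),\qquad \cT(s)=\epsilon^{-1}T^L(\epsilon s).
\end{equation}
Fix $R\ge1$. Let $U$ be the set of complex $|\sigma|\le R$ that the burst returns to the channel, in the sense that $f^m(\psi_{n_+}(\sigma))=\psi_{-n_-}(\sigma')$ for some $|\sigma'|\le R$. For such points $h(\sigma)=\sigma'$.

\begin{theorem}\label{th:main}
Fix $R$ and the constants $C_0,C_b$. For every sufficiently small $r$ and every $m_0$ there are $C$ and $\epsilon_0$ with the following property. If $\epsilon<\epsilon_0$, $0\le m\le m_0$, and $T$ is admissible, then
\begin{equation}
\bigl\|\cT(s)-P^{n_2}h(P^{n_1}s)\bigr\|\le C\omega,\qquad \omega=\Bigl(\frac1n+\frac{\kappa}{\sqrt n}\Bigr)\ln n,
\label{eq:main}
\end{equation}
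for every complex field with $\|s\|\le R$ such that $P^{n_1}s$ takes its values in $U$.
\end{theorem}

No smoothness of $s$ is assumed, and $C$ does not depend on $\Lambda$. In class (a) it does not depend on the kernel either.

\begin{proof}
Put $R_1=C_0(R+1)+1$ and use Lemma~\ref{lem:chart} with $R_*=C_0R_1+1$.

\emph{One step in the channel.} Let $\|s\|\le R_1$ and $x=\psi_t(s)$. By (C2) and (\ref{eq:chart}),
\[
[x]\le\tfrac54\Delta_t[s],\qquad \|Px-\psi_t(Ps)\|\le Cw_t\Delta_t[s]^2 .
\]
With (C3) and $\psi_{t+1}=f\circ\psi_t$, this gives
\[
\|T(x)-\psi_{t+1}(Ps)\|\le Cw_t\Delta_t([s]^2+\kappa[s]).
\]
For small $r$ the right-hand side is less than $\frac34\Delta_{t+1}$, so we may invert $\psi_{t+1}$. As long as $\|s_t\|\le R_1$, an orbit $x_t=\psi_t(s_t)$ thus obeys
\begin{equation}
s_{t+1}=Ps_t+e_t,\qquad \|e_t\|\le Cw_t([s_t]^2+\kappa[s_t])\le C_1w_t[s_t],
\label{eq:step}
\end{equation}
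where $C_1$ is independent of $r$. Starting from a time $t_1$, we obtain
\begin{gather}
s_t=P^{t-t_1}s_{t_1}+\sum_{t_1\le\tau<t}P^{t-1-\tau}e_\tau,\label{eq:duh}\\
[s_t]\le[P^{t-t_1}s_{t_1}]+C_0C_1\sum_{t_1\le\tau<t}\frac{w_\tau[s_\tau]}{\sqrt{t-\tau}}.\label{eq:grad}
\end{gather}
The sum of the $w_\tau$ alone grows like $\ln n$, but the weighted sum is small. Indeed, within either half of the channel, (\ref{eq:w}) and the rearrangement inequality give
\begin{equation}
\sum_{\tau<t}\frac{w_\tau}{\sqrt{t-\tau}}\le C\sum_{j\ge0}\frac1{(t_0+j)\sqrt{j+1}}\le\frac{C}{\sqrt{t_0}} .
\label{eq:key}
\end{equation}

\emph{The outgoing half.} Let $s_0=s$. We claim that for $0\le t\le n_+$,
\begin{equation}
\|s_t\|\le R_1,\qquad [s_t]\le2C_0R/\sqrt{t+1}.
\label{eq:claim}
\end{equation}
Assume this for earlier times. The first term of (\ref{eq:grad}) is at most half of the claimed bound on $[s_t]$. By (\ref{eq:key}), the terms with $\tau\ge t/2$ contribute at most $Ct_0^{-1/2}/\sqrt{t+1}$. For $\tau<t/2$ we have $w_\tau\le C/n$, and the sum of $[(\tau+1)(t-\tau)]^{-1/2}$ is bounded. These terms contribute at most $C/n\le Cn^{-1/2}/\sqrt{t+1}$. The second bound in (\ref{eq:claim}) thus holds for small $r$ and $\epsilon$.

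Splitting the sum at $n_+/2$, we also find
\[
\sum_{\tau<t}\|e_\tau\|\le C\sum_{\tau<n_+}w_\tau\Bigl(\frac1{\tau+1}+\frac\kappa{\sqrt{\tau+1}}\Bigr)\le C\omega .
\]
Since $\omega\to0$, Eq.~(\ref{eq:duh}) gives the first bound. This proves the claim, and
\begin{equation}
s_{n_+}=P^{n_+}s+O(\omega),\qquad [s_{n_+}]\le C/\sqrt n .
\label{eq:out}
\end{equation}

\emph{The burst.} From now on $r$ is fixed, and constants may depend on $r$ and $m_0$. For $x=\psi_{n_+}(s_{n_+})$ we have $[x]\le C/\sqrt n$. Applying (C2) $m$ times gives $P^mx=\psi_{n_+}(P^ms_{n_+})+O(1/n)$. Equations (\ref{eq:iter}) and (\ref{eq:out}) then give
\[
T^m(x)=\psi_{-n_-}\bigl(h(P^{n_1}s)\bigr)+O(\omega),\qquad [T^m(x)]\le C/\sqrt n .
\]
The step $\Delta_{-n_-}\asymp r^z$ is bounded below. Hence $T^m(x)=\psi_{-n_-}(s')$, where
\[
s'=h(P^{n_1}s)+O(\omega),\qquad \|s'\|\le R+1,\qquad [s']\le C/\sqrt n .
\]

\emph{The incoming half.} Restart the clock at $t_1=-n_-$ with $s_{t_1}=s'$. We claim that $\|s_t\|\le R_1$ and $[s_t]\le2C_0[s']$ up to $t=0$. Given these bounds at earlier times, (\ref{eq:grad}) and (\ref{eq:key}) give the second one. The errors in (\ref{eq:step}) sum to at most $C(1/n+\kappa/\sqrt n)\sum_\tau w_\tau\le C\omega$, which gives the first. At $t=0$ the field is therefore $P^{n_2}s'+O(\omega)$. Since $\psi_0(s)=\epsilon s$, this proves (\ref{eq:main}).
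\end{proof}

The remainder in (\ref{eq:main}) is analytic and vanishes on constant fields. If the hypotheses hold on a complex ball of fixed radius about $s$, Cauchy's estimate shows that each derivative of the remainder at $s$ is $O(\omega)$ as well.

In the variable $y=P^{n_1}s$, successive cycles obey
\begin{equation}
y\mapsto P^Lh(y)+O(\omega).
\label{eq:ren}
\end{equation}
The renormalized system is thus dissipatively coupled, even when the original one is not. The coupling enters only through $P^L$.

\section{Scaling behavior near a critical line}
\label{sec:SB}

We now apply Eq.~(\ref{eq:ren}) to the model of Ref.~\cite{Kim1}. We first find the renormalized coupling. We then locate parameter windows in which the return map can be iterated forever, and find the nonlinear synchronization threshold there.

For $N$ globally-coupled maps,
\begin{equation}
K=\Pi+(1-c)(I-\Pi),
\label{eq:glob}
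\end{equation}
where $\Pi$ is the average over the sites. The critical line segment is $0\le c\le2$ at $A=A_c$. Classes (a)--(c) cover $-\mathrm{const}/n\le c\le c_0$ for any fixed $c_0<2$, uniformly in $N$. For $N=2$, classes (a) and (b) cover the whole segment and extend a distance $\mathrm{const}/n$ beyond both ends.

Powers of $K$ have the form (\ref{eq:glob}). Up to $O(\ln n/n)$, the renormalized system is therefore \emph{the same model}, with
\begin{equation}
u\to h,\qquad 1-c\to1-c'=(1-c)^{pL}.
\label{eq:cc}
\end{equation}
Kim's recurrence $1-e\to(1-e)^2$ for the reduced coupling is the linearized doubling form of this rule. Equation (\ref{eq:cc}) shows that the rule governs the nonlinear map through a whole cycle.

For fixed $0<c<2$ we get $c'\to1$ and $\cT(s)=h(\Pi s)+O(\omega)$. This is the 1D-like behavior. At $c=0$ the maps remain uncoupled. Between these cases, for $c=\mu/(pL)$,
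\begin{equation}
c'\to1-e^{-\mu}.
\end{equation}
Doubling the laminar time doubles $\mu$, in agreement with the CE $2$ of Ref.~\cite{Kim1}. For two maps with $c=2-\mu/(pL)$, we find $1-c'=(-1)^{pL}e^{-\mu}+o(1)$.

To iterate the return map we need to know $h$. The next lemma uses the familiar construction of small windows near a preperiodic point \cite{EE}.

\begin{lemma}\label{lem:win}
Let $u(X)=1-AX^2$, $p=3$, and $R=3$, and let $r$ be small. Given $0<B\le4$ and $0<\eta<1$, there is a sequence $A\uparrow7/4$, with bounded burst lengths $m$, along which the following holds. For some real $\sigma_0\in[0,1)$ and $\Gamma$ with $200\le|\Gamma|\le C$, the disk $|\sigma-\sigma_0|\le10/|\Gamma|$ lies in $U$. In the coordinate $Y=\Gamma(\sigma-\sigma_0)$, the map $h$ differs from $B-Y^2$ by at most $\eta$ on $|Y|\le10$.
\end{lemma}

\begin{proof}
At $A=7/4$, take for $X^*\simeq0.031$ the point of the cycle nearest to the critical point $X=0$. Here $z=2$ and $\epsilon\asymp7/4-A$. Between $0$ and the next critical point $X\simeq0.37$, the map $u^{(3)}$ increases to the value $1$. It lies above the diagonal there and touches it only at $X^*$. So for small $\epsilon$ the orbit of $0$ reaches the entrance of the channel in a bounded number of steps. Likewise, a bounded iterate of an inverse branch of $u^{(3)}$ takes a neighborhood of the fixed point $X_f\simeq0.52$ of $u$ to the exit.

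The iterates of $g(X)=\sqrt{(1-X)/A}$, a branch of $u^{-1}$, contract a fixed complex disk about $0$ toward $X_f$. Compose $g^{3j}$, the inverse iterate just described, and $\psi_{n_+}^{-1}$. This gives a univalent map $\chi$ on the disk. We choose the number of steps so that $\sigma_0=\chi(0)\in[0,1)$. The derivative $\chi'(0)$ tends to zero as $j\to\infty$, uniformly in small $\epsilon$. For fixed $j$ it is bounded away from zero.

The forward orbit, read in the coordinate $\psi_{-n_-}$, gives a map $\varphi(X)=\varphi(0)+b_2X^2+O(X^3)$, with $|b_2|$ bounded above and below. Then $h=\varphi\circ\chi^{-1}$. With $\Gamma=-b_2/\chi'(0)^2$, Koebe's distortion theorem gives, for $|Y|\le10$,
\[
\Gamma[h(\sigma_0+Y/\Gamma)-\sigma_0]=\Gamma[h(\sigma_0)-\sigma_0]-Y^2+O(|\chi'(0)|).
\]
Fix $j$ so that the last term is below $\eta/2$ and $|\Gamma|\ge200$.

It remains to tune the constant term. Assign the time $t+\sigma$ to the channel point $\psi_t(\sigma)$, $0\le\sigma<1$. This time is continuous in the point and in $\epsilon$. Let $\Theta(\epsilon)$ be the time from a fixed forward image of the critical point to a fixed one of the backward images used above. It is continuous and tends to infinity as $\epsilon\to0$.

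For each large integer $k$, let $\epsilon$ cross an interval on which $k-\Theta$ runs through $[-\frac12,\frac12]$. Since $f(\epsilon\sigma)/\epsilon=\sigma+1+O(\epsilon)$, a single value of $L$ gives $h(\sigma_0)-\sigma_0=k-\Theta+O(\epsilon)$ on this interval. The constant term is continuous there, apart from jumps of size $O(\epsilon)$ when $\sigma_0$ is moved back into $[0,1)$. It sweeps over $[-4,4]$, and so comes within $\eta/2$ of $B$.
\end{proof}

For general $u$, we call a sequence $\epsilon\to0$ with bounded $m$ a \emph{window sequence} if it has two properties. A fixed complex neighborhood of a compact real interval $J$ lies in $U$. On that neighborhood $h$ converges to a map $h_*$ that sends $J$ into its interior.

By Lemma~\ref{lem:win} and Montel's theorem, the quadratic map has window sequences with $h_*$ as close as we wish to $B-Y^2$, for any $0<B<2$. For $B>3/4$ this map has a repelling fixed point. For $B=1$ it also has an attracting 2-cycle.

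Let $K$ be in class (a). Along a window sequence, $\cT$ maps the \emph{trap} $Q=J^\Lambda$ into itself. Every field with values in $\psi_{-n_-}(J)$ is carried into the trap, so the trap collects a box of states whose size does not shrink with $\epsilon$.

On $Q$ the remainder in (\ref{eq:main}) has Lipschitz constant $O(\omega)$ and vanishes on constants. If $P^{n_i}$ contracts oscillations by the factor $\lambda_i$, it follows that
\begin{equation}
\osc\cT(s)\le\bigl(\lambda_1\lambda_2\max_J|h'|+C\omega\bigr)\osc s,\qquad s\in Q.
\label{eq:sync}
\end{equation}

\begin{corollary}
Take the global coupling (\ref{eq:glob}) with $c=\mu/(pL)$, along a window sequence in which $h_*$ has an attracting 2-cycle in $J$. There is $\mu_0>0$ such that the following holds for small $\epsilon$ and all $N$.

(i) If $\mu>0$ is fixed and $e^{\mu}>\max_J|h_*'|$, every orbit in $Q$ synchronizes exponentially.

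(ii) If $|\mu|\le\mu_0$, there are at least $2^{N-1}-1$ asynchronous periodic attractors.
\end{corollary}

\begin{proof}
For (i), use (\ref{eq:sync}) with $\lambda_1\lambda_2=(1-c)^{pL}$. For (ii), note that $\|P^{n_i}-I\|\le C|\mu|$. Hence $\cT^2$ is $C^1$-close to $h_*\circ h_*$, uniformly in $N$. It is then a contraction of a small ball about each of the $2^N$ fields with values in the 2-cycle. The resulting fixed points form $2^{N-1}$ cycles of $\cT$, only one of which is synchronous.
\end{proof}

The nonlinear threshold in the trap is thus of order $c\asymp\epsilon^{1-1/z}$. Below it, asynchronous attractors exist on both sides of the end point $c=0$.

\section{Extension to locally-coupled maps}
\label{sec:LC}

Global coupling has a gap, so $P^L$ tends to $\Pi$ at every interior point of the segment. A large lattice has long waves that decay arbitrarily slowly. Since Theorem~\ref{th:main} is uniform in the size, it still applies, but it leads to different limits.

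\subsection{Scaling limits on an infinite lattice}

Let $K$ be a symmetric kernel of class (a) on $\mathbb{Z}^d$, with
\[
\hat K(q)=1-D_0|q|^\beta+o(|q|^\beta),\qquad D_0>0,\quad 0<\beta\le2 .
\]
Short-range couplings have $\beta=2$, and couplings that decay as $|j|^{-d-\beta}$ give $\beta<2$. Define the length
\begin{equation}
\xi=(D_0pL)^{1/\beta}\asymp\epsilon^{-(z-1)/(\beta z)} .
\end{equation}
Then $\hat K(q/\xi)^{pn_i}\to e^{-|q|^\beta/2}$. By L\'evy's continuity theorem, the rescaled kernels of $P^{n_i}$ converge weakly to the stable law with this Fourier transform. Let $G_\beta$ denote convolution with that law.

Take a window sequence and a field $s(i)=\phi(i/\xi)$, where $\phi$ is uniformly continuous with values in $J$. Theorem~\ref{th:main} gives
\begin{equation}
\sup_i\bigl|\cT(s)(i)-\{G_\beta\,h_*(G_\beta\phi)\}(i/\xi)\bigr|\to0 .
\label{eq:ide}
\end{equation}
The scaling limit is an integrodifference equation of the type used in population dynamics \cite{KS}.

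Doubling acts on the linear coupling as $P\to P^2$. The operators $\Pi$ and $I$ are fixed by this action, and they correspond to Kim's two fixed maps. Each $G_\beta$ is fixed as well, once lengths are rescaled by $2^{1/\beta}$. We thus obtain a family of classes labeled by $\beta$. The strength of the coupling only sets the unit of length.

\subsection{Finite-size scaling}

Consider the periodic lattice $\mathbb{Z}_N^d$ of side $N$, with
\begin{equation}
(Ks)(i)=(1-c)s(i)+\frac c{2d}\sum_{|j|=1}s(i+j),\qquad 0<c<1 .
\label{eq:nn}
\end{equation}
Here $\xi\asymp\sqrt n$, which is $\epsilon^{-1/4}$ for $z=2$. Let $\mathcal A=\bigcap_k\cT^k(Q)$ be the maximal attracting set in the trap.

\begin{theorem}\label{th:size}
Fix $c$ and a window sequence in which $h_*$ has a repelling fixed point in $J$. There is $C$ such that the following holds for small $\epsilon$ and all $N$.

(i) If $N\le\sqrt n/C$, every orbit in $Q$ synchronizes exponentially.

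(ii) The Hausdorff and upper box dimensions of $\mathcal A$ satisfy
\begin{equation}
C^{-1}(N/\sqrt n)^d\le\dim\mathcal A\le C\bigl[1+(N/\sqrt n)^d\bigr].
\end{equation}
\end{theorem}

\begin{proof}
We have $|\hat K(q)|\le e^{-\gamma|q|^2}$ on $[-\pi,\pi]^d$, and $\hat K(q)\ge e^{-|q|^2}$ for $|q|\le1$. The allowed wave vectors lie in $(2\pi/N)\mathbb{Z}^d$. Therefore
\[
\lambda_i\le\|P^{n_i}-\Pi\|\le\sum_{q\ne0}|\hat K(q)|^{pn_i}.
\]
This is small when $N/\sqrt n$ is small, and (\ref{eq:sync}) gives (i).

The map $h$ has a fixed point inside $J$ whose multiplier $\lambda$ has modulus bounded away from $1$ and larger than $1$. At the corresponding constant field, $D\cT=\lambda P^L$ exactly. Every mode with $|q|^2<\ln|\lambda|/(pL)$ is expanded, and there are at least $C^{-1}(N/\sqrt n)^d$ such modes. The local unstable manifold lies in $\mathcal A$, which proves the lower bound.

For the upper bound we use a covering argument of a kind familiar for dissipative field equations \cite{CE}. Let $E\subset Q$ have diameter at most $\varrho$, and fix $s'\in E$. For $s\in E$, Theorem~\ref{th:main} gives
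\[
\cT(s)-\cT(s')=P^{n_2}v+O(\omega\varrho),\qquad \|v\|\le C\varrho .
\]
By (\ref{eq:rp}), neighboring values of $P^{n_2}v$ differ by at most $C\varrho/\sqrt n$. Divide the lattice into $\nu\le C[1+(N/\sqrt n)^d]$ boxes, on each of which every such field varies by at most $\varrho/16$. Round one value in each box to a multiple of $\varrho/16$. This covers $\cT(E)$ by $C^\nu$ sets of diameter at most $\varrho/2$. By induction, $\mathcal A$ is covered by $C^{\nu k}$ sets of diameter at most $2^{-k}|J|$. Hence $\dim\mathcal A\le\nu\log_2C$.
\end{proof}

\subsection{Asynchronous attractors}

The set $\mathcal A$ contains unstable orbits, so Theorem~\ref{th:size} does not by itself show that desynchronization can be observed. We now show that it occurs for an open set of initial states.

\begin{theorem}\label{th:pattern}
Consider a ring of maps $u(X)=1-AX^2$ with the coupling (\ref{eq:nn}), for any fixed $0<c<1$. There are $\varsigma>0$, a sequence $A\uparrow7/4$, and sizes $N\asymp(7/4-A)^{-1/4}$ with the following property. For a nonempty open set of initial states, the orbit alternates forever between laminar phases of length $\asymp\epsilon^{-1/2}$ and bursts of bounded length, and $\osc X\ge\varsigma$ at the start of every burst.
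\end{theorem}

\begin{proof}
For functions $Y(\theta)$ on the circle, define $Ge^{ik\theta}=2^{-k^2}e^{ik\theta}$ and
\[
\cF(Y)=B-G(Y^2).
\]
Let $S$ be the rotation by $\pi$. We find a stable nonconstant fixed point of $S\cF$ and then transfer it to the ring. In the first two steps the norm is the sum of the moduli of the Fourier coefficients.

\emph{Existence.} Write $Y=\sum_ky_ke^{ik\theta}$ with real $y_{-k}=y_k$. We fix $y_1=0.8$ and let the equation for $k=0$ determine $B$. The other equations are
\begin{gather*}
y_0=1-y_2-\tfrac54\sum_{j\ge2}y_jy_{j+1},\qquad
y_2=-\frac{0.64+2\sum_{j\ge1}y_jy_{j+2}}{16+2y_0},\\
y_k=(-1)^{k+1}2^{-k^2}(Y^2)_k\qquad(k\ge3).
\end{gather*}
Consider the closed convex set
\[
|y_0-1.0354|\le10^{-4},\qquad |y_2+0.0354|\le5\times10^{-5},\qquad \vartheta\equiv\sum_{k\ge3}|y_k|\le1.2\times10^{-4}.
\]
On it $\|Y\|<2.71$. The right-hand sides for $y_0$ and $y_2$ deviate from the stated centers by at most $6\times10^{-5}$ and $3\times10^{-5}$. The new tail is at most
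\[
2^{-9}(1.6|y_2|+y_2^2+5.42\,\vartheta)<1.2\times10^{-4}.
\]
So the right-hand sides define a compact continuous map of the set into itself. Schauder's theorem gives a solution $Y$, with $B=y_0+(Y^2)_0\in(3.3,3.5)$. It lies within $4.4\times10^{-4}$ of
\[
Y_0=1.0354+1.6\cos\theta-0.0708\cos2\theta .
\]

\emph{Stability.} The linearization is the compact operator $\cL v=-2SG(Yv)$. It preserves even and odd functions. Replace $Y$ by $Y_0$ to get $\cL_0$, and then discard the output modes $|k|\ge3$ to get $\cL_1$. We have
\[
\|\cL-\cL_0\|<10^{-3},\qquad \|\cL_0-\cL_1\|\le5.42/512<0.011 .
\]
The range of $\cL_0-\cL_1$ lies in the modes $|k|\ge3$, and on those modes $\cL_1$ has norm less than $0.14$. On the even modes $(v_0,v_1,v_2)$ and the odd modes $(v_1,v_2)$, the operator $\cL_1$ has the matrices
\[
A_+=\begin{pmatrix}-2.0708&-3.2&0.1416\\0.8&1&0.8\\0.004425&-0.1&-0.129425\end{pmatrix},\qquad
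A_-=\begin{pmatrix}1.0708&0.8\\-0.1&-0.129425\end{pmatrix}.
\]

To four decimals, the characteristic polynomial of $A_+$ is $\zeta^3+1.2002\zeta^2+0.7072\zeta+0.2523$. On $|\zeta|=1$ it differs by less than $0.004$ from
\[
(\zeta+0.7)(\zeta^2+0.5\zeta+0.36).
\]
The first factor has modulus at least $0.3$. For $\zeta=e^{i\alpha}$, the second has modulus $|0.5+1.36\cos\alpha+0.64i\sin\alpha|\ge0.45$, as one sees by treating $|\cos\alpha|\le0.7$ and $|\cos\alpha|>0.7$ separately. So the polynomial has all its roots inside the unit circle, and its modulus on the circle exceeds $0.13$.

In the norm $|v_0|+2|v_1|+2|v_2|$ we have $\|A_+\|<3.7$. The Cayley--Hamilton formula then bounds the adjugate of $\zeta-A_+$ by $25$. Hence $\|(\zeta-A_+)^{-1}\|<200$ on $|\zeta|=1$.

The eigenvalues of $A_-$ lie within $0.002$ of $1$ and of $-0.058$. On $|\zeta|=\frac12$, the determinant of $\zeta-A_-$ exceeds $0.21$ in modulus and the adjugate has norm below $2.4$. Hence $\|(\zeta-A_-)^{-1}\|<12$ there.

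The operator $\cL_1$ is block triangular. In each sector, on the circle just chosen, its resolvent has norm at most $200$. On the modes $|k|\ge3$ the resolvent has norm at most $1+0.14\times200=29$. Therefore
\[
\|(\zeta-\cL_1)^{-1}(\cL-\cL_1)\|\le200\times10^{-3}+29\times0.011<1 .
\]
No eigenvalue crosses these circles as $\cL_1$ is deformed linearly into $\cL$. So $\cL$ has no even eigenvalue with $|\zeta|\ge1$. It has exactly one odd eigenvalue with $|\zeta|\ge\frac12$, counted with multiplicity. This must be the eigenvalue $1$ of the rotation mode $dY/d\theta$. The nonzero spectrum is the same in $L^\infty$, because $G$ is smoothing.

\emph{Trapping.} Work in $L^\infty$, and let $\mathcal C$ be the circle of rotations of $Y$. For $\|v\|\le\varrho$, some $\lambda<1$, and a bounded linear functional $b$,
\[
(S\cF)^k(Y+v)=Y+b(v)\,dY/d\theta+O(\lambda^k\varrho)+O_k(\varrho^2).
\]
The term $b(v)\,dY/d\theta$ is a rotation up to $O(\varrho^2)$. Also, $S$ commutes with $\cF$ and preserves $\mathcal C$. Choose $k$ large and then $\varrho$ small. Then $\cF^k$ maps the $\varrho$-neighborhood of $\mathcal C$ into the $\varrho/2$-neighborhood, and the intermediate iterates stay within $0.1$ of $\mathcal C$. Any map uniformly close to $\cF$ therefore keeps the $\varrho$-neighborhood within $0.2$ of $\mathcal C$ forever.

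\emph{Transfer to the ring.} Apply Lemma~\ref{lem:win} with this $B$ and small $\eta$. Let $N$ be the integer nearest to $\pi\sqrt{2cpL/\ln2}$. Then $\hat K(2\pi k/N)^{pL}\to2^{-k^2}$, with a Gaussian majorant for $|k|\le N/2$. The kernel of $P^L$, multiplied by $N$, thus converges uniformly to the kernel of $G$. Regarding fields as step functions on the circle, we get $\|P^Lv-Gv\|\le o(1)\|v\|$.

In the coordinate $\Gamma(y-\sigma_0)$, the return map (\ref{eq:ren}) is therefore $\cF+O(\eta)+o(1)$ near $\mathcal C$. Each return gives $\|s\|\le2+O(\omega)<R$, so Theorem~\ref{th:main} applies again at the next cycle.

The fields $\|s\|<R$ for which $y=P^{n_1}s$ lies in the $\varrho$-neighborhood of $\mathcal C$ form an open set. It contains $P^{n_2}h(y)$ when $y$ samples the pattern $Y$, so it is not empty. Along its orbits $\osc y\ge2/|\Gamma|$ at every return, because $\osc Y>3$.

At the start of a burst the state is $\psi_{n_+}(s_{n_+})$, and $P^ms_{n_+}=y+O(\omega)$ by (\ref{eq:out}). Averaging does not increase the oscillation. Lemma~\ref{lem:chart} then gives $\osc X\ge\frac34\Delta_{n_+}/|\Gamma|$, which is bounded below along the sequence.
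\end{proof}

With global coupling and the same $c$, one cycle synchronizes any number of maps up to $O(\omega)$. On the ring, a difference of fixed size survives every cycle. Adding maps with local coupling thus changes the critical behavior at interior points of the critical line.

\section{Summary}
\label{sec:SUM}

We have shown that one cycle of intermittency in coupled maps renormalizes to $y\mapsto P^Lh(y)$, with an error that is uniform in the number of maps. For global coupling this contains Kim's two critical behaviors and the nonlinear crossover between them. For lattices it gives scaling limits labeled by a stable index $\beta$, with a length $\epsilon^{-(z-1)/(\beta z)}$. In windows with nearest-neighbor coupling, this length sets the largest size that must synchronize and the dimension per site of the attracting set. It is also the size of rings that carry asynchronous attractors arbitrarily near threshold.

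The theorem concerns cycles in which all sites return to the same channel after a burst of bounded length. It does not describe states in which some sites burst while others stay laminar for a long time. Nor does it cover the end $c=2$ for three or more globally-coupled maps, or the ends at which the free constant in Kim's second fixed map is nonzero.

\end{document}
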